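\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title[KMS weights without cofinality]{KMS weights on graph $C^*$-algebras without cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for an arbitrary countable graph, the inverse temperatures at which the gauge action has a KMS weight. The sets of inverse temperatures that occur are exactly the analytic subsets of the line. When the graph algebra contains a full projection, the set is the line, or the union of a possibly empty half-line and an increasing sequence, and we list all the possibilities. We also characterize the bundles formed by the cones of KMS weights, and show that the extremal weights can form any Polish space over the line. Three examples complete the paper.
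\end{abstract}

\maketitle

\section{Introduction}

The gauge action on the $C^*$-algebra of a finite irreducible graph has one inverse temperature, \cite{EFW}. For a finite reducible graph there can be several, and they were found by an Huef, Laca, Raeburn and Sims in \cite{aHLRS}; see also \cite{CT}. For infinite graphs Thomsen showed in \cite{Th1} that one should look for weights rather than states. Write
$$
B(G)=\{\beta\in\R : \ \text{the gauge action on $C^*(G)$ has a $\beta$-KMS weight}\}.
$$
Theorem 1.1 in \cite{Th1} computes this set when $G$ is row-finite, has no sinks and is cofinal. It is $\R$, $\{\beta_0\}$ or $[\beta_0,\infty)$, according as the set of vertices lying on loops is empty, finite and non-empty, or infinite. Here $\beta_0\in[0,\infty]$ is the exponential growth rate of the loops. For irreducible graphs the last case goes back to Pruitt, \cite{Pr}.

That theorem has been extended to cofinal graphs with sinks and infinite emitters, \cite{Th2}, and to generalized gauge actions on simple graph algebras, \cite{Th4}. In these extensions the set of inverse temperatures is still empty, a point, a closed half-line or the line. For general graphs the KMS weights have been identified with the solutions of a linear system, \cite{Th3}; see \cite{CL} for states and \cite{Ch} for groupoids. In the introduction to \cite{Th2} Thomsen singles out two questions about this system: when it has a solution, and how the solutions depend on $\beta$. He treats them for cofinal graphs, and the examples in \cite{Th3} and \cite{Th4} show that the dependence can be very complicated.

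Here we make no assumption on the graph beyond countability. Theorem \ref{criterion} gives a necessary and sufficient condition for a number $\beta$ to lie in $B(G)$. When $C^*(G)$ contains a full projection, as it does when $G$ is cofinal or has finitely many vertices, the condition becomes an explicit formula for $B(G)$. This is Theorem \ref{formula}, and it contains Thomsen's theorem.

Our main result says exactly which sets occur. Recall that a subset of $\R$ is \emph{analytic} when it is a continuous image of a Polish space. Every Borel set is analytic, but not conversely, \cite{Ke}. Let $\mathcal P\subseteq[0,\infty)$ be the set of logarithms of spectral radii of finite irreducible graphs; these numbers were characterized by Lind, \cite{Li}. We call a graph \emph{binary} when it has no loops, no sinks and no multiple edges, and every vertex emits at most two edges and receives at most two edges.

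\begin{thm}\label{main} Let $S\subseteq\R$.
\begin{enumerate}
\item[1)] There is a countable graph $G$ with $B(G)=S$ if and only if $S$ is analytic. The graph can be chosen binary and such that $C^*(G)$ is a primitive AF algebra.
\item[2)] There is a countable graph $G$ with $B(G)=S$ such that $C^*(G)$ contains a full projection if and only if $S=\R$ or
$$
S=Z\cup[b,\infty),
$$
where $b\in[0,\infty]$, $Z\subseteq\mathcal P\cap[0,b)$, and $Z\cap[0,b']$ is finite for all $b'<b$. The graph can be chosen row-finite and without sinks.
\end{enumerate}
\end{thm}

Thus a graph without loops, which has $B(G)=\R$ when it is cofinal, can in general have any analytic set of inverse temperatures. Part 1) is a counterpart for weights of the theorem of Bratteli, Elliott and Herman, \cite{BEH}, that the sets of inverse temperatures of flows on unital $C^*$-algebras are the closed sets. No flow on a separable $C^*$-algebra produces a set which is not produced by a binary graph, cf. Remark \ref{flows}.

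We obtain two results on the second of Thomsen's questions. Theorem \ref{polish} shows that for every continuous map $\pi$ from a Polish space to $\R$ there is a binary graph whose extremal rays of $\beta$-KMS weights are parametrized by $\pi^{-1}(\beta)$, for all $\beta$ at once. This may be compared with the theorem of Choquet and Haydon on extreme boundaries of simplices, \cite{Ha}. Theorem \ref{bundles} describes the entire collection of KMS weights. The bundles of cones that arise from graphs are exactly the projective limits of sequences of cones over the proper simplex bundles of \cite{BEK} and \cite{ET}.

The existence criterion uses the first passage sums of Vere-Jones, \cite{V}, and the Martin kernel argument known from Markov chains, cf. \cite{Wo} and \cite{Th2}. The use of dimension groups to prescribe KMS structure is due to Bratteli, Elliott, Herman and Kishimoto, \cite{BEH}, \cite{BEK}, and our approximation of functions of $\beta$ is in the spirit of the direct constructions in \cite{Th4} and \cite{CV}. The main new tool is Proposition \ref{cutting}. It removes unwanted weights by attaching rays on which they would be infinite. Each attached ray creates weights of its own, and we arrange that these are removed by the next ray.

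The last section contains three examples. One of them shows that a closed bundle of lattice cones need not come from a graph, so that the condition in Theorem \ref{bundles} cannot be reduced to the lattice property.

\section{First passages and KMS weights on graph $C^*$-algebras}

\subsection{The bundle of KMS weights}

All graphs are countable and directed. Let $G$ be a graph with vertex set $V$, range map $r$ and source map $s$. Let $V_\infty$ be the set of sinks and infinite emitters. Vertices count as paths of length $0$, and $v$ \emph{reaches} $w$ when there is a path from $v$ to $w$. A \emph{loop} is a closed path of positive length. Let $A_{vw}\in\{0,1,\dots,\infty\}$ be the number of edges from $v$ to $w$. For $\beta\in\R$ put $M=e^{-\beta}A$, and with the convention $0\cdot\infty=0$ set
$$
K_\beta(G)=\left\{\xi\in[0,\infty)^V:\ M\xi\le\xi,\ \ (M\xi)_v=\xi_v \text{ for } v\notin V_\infty\right\}.
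$$
KMS weights are defined as in \cite{Th1}. In particular they are non-zero, densely defined, lower semi-continuous and invariant. We write $P_v$ for the vertex projections in $C^*(G)$.

\begin{thm}[Theorems 2.2 and 2.7 in \cite{Th3}]\label{thomsen}
The map $\psi\mapsto(\psi(P_v))_{v\in V}$ is a bijection from the $\beta$-KMS weights for the gauge action on $C^*(G)$ onto $K_\beta(G)\setminus\{0\}$.
\end{thm}

This bijection passes through the conformal measures on the unit space of the graph groupoid. Positive differences and infima of conformal measures are conformal. Hence $K_\beta(G)$ is a \emph{lattice cone}, that is, a lattice in the order which it defines, and its extreme rays correspond to the extremal $\beta$-KMS weights.

A \emph{cone bundle} is a closed subset $\mathcal C$ of $\R\times[0,\infty)^I$, with $I$ countable, such that every fibre $\mathcal C_\beta=\{x:(\beta,x)\in\mathcal C\}$ is a convex cone containing $0$. A map on a cone is \emph{linear} when it is additive and positively homogeneous. A \emph{morphism} of cone bundles is a continuous map which preserves $\beta$ and is linear on the fibres. By Fatou's lemma
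$$
K(G)=\{(\beta,\xi):\ \beta \in \R,\ \xi\in K_\beta(G)\}
$$
is closed, and hence a cone bundle. We call it the \emph{bundle of KMS weights}.

\subsection{The existence of KMS weights}

For $v,w\in V$ let $f_\beta(v,w)$ be the sum of $e^{-\beta|\mu|}$ over the paths $\mu$ from $v$ to $w$ in which $w$ occurs only as the last vertex. Thus $f_\beta(w,w)=1$. The corresponding sum over first returns to $w$ is
$$
\rho_\beta(w)=\sum_{v\in V}M_{wv}f_\beta(v,w).
$$
Set
$$
W_\beta=\{w\in V:\ \rho_\beta(w)\le1 \text{ and } f_\beta(v,w)<\infty \text{ for all } v\in V\}.
$$
This set increases with $\beta$. By splitting off the first edge of a path we find that
\begin{equation}\label{defect}
Mf_\beta(\cdot,w)=f_\beta(\cdot,w)-(1-\rho_\beta(w))1_{\{w\}},\qquad w\in W_\beta .
\end{equation}

\begin{lemma}\label{sweep}
Let $\xi\in K_\beta(G)$ and $H\subseteq V$. Set $\xi^H_v=\sum_\mu e^{-\beta|\mu|}\xi_{r(\mu)}$, where $\mu$ runs over the paths from $v$ which meet $H$ at their last vertex and not before. Then $\xi^H\le\xi$, $\xi^H=\xi$ on $H$, and $M\xi^H=\xi^H$ outside $H$. Furthermore, $w\in W_\beta$ whenever $\xi_w>0$.
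\end{lemma}

\begin{proof}
The two equalities follow from the definition. Since $M\xi\le\xi$, induction on $n$ shows that the sum over the paths of length at most $n$ is at most $\xi_v$. Hence $\xi^H\le\xi$. With $H=\{w\}$ this reads $f_\beta(v,w)\xi_w\le\xi_v$, and then $\rho_\beta(w)\xi_w\le(M\xi)_w\le\xi_w$.
\end{proof}

\begin{thm}\label{criterion}
Let $G$ be a graph and $\beta\in\R$. Then $\beta\in B(G)$ if and only if at least one of the following holds.
\begin{enumerate}
\item[a)] There is a $w\in W_\beta$ such that $w\in V_\infty$ or $\rho_\beta(w)=1$.
\item[b)] There are a vertex $v_0$ and distinct vertices $w_1,w_2,\dots$ in $W_\beta$, all reached by $v_0$, such that
$$
\sup_n\frac{f_\beta(v,w_n)}{f_\beta(v_0,w_n)}<\infty\qquad\text{for all } v\in V.
$$
\end{enumerate}
\end{thm}

\begin{proof}
In case a) the vector $f_\beta(\cdot,w)$ lies in $K_\beta(G)$ by \eqref{defect}. In case b) a subsequence of $f_\beta(\cdot,w_n)/f_\beta(v_0,w_n)$ converges pointwise to a vector $\xi$ with $\xi_{v_0}=1$. By \eqref{defect} and Fatou's lemma, $M\xi\le\xi$. There is equality at $v\notin V_\infty$, because $v$ emits finitely many edges and $w_n\ne v$ for large $n$.

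Conversely, let $\xi\in K_\beta(G)$ be non-zero and assume that a) fails. By Lemma \ref{sweep} the support $\Sigma$ of $\xi$ is contained in $W_\beta$. So $\Sigma\cap V_\infty=\emptyset$ and $\rho_\beta<1$ on $\Sigma$. Cutting a path at its visits to $w$ gives
$$
g(v,w):=\sum_{n=0}^\infty (M^n)_{vw}=\frac{f_\beta(v,w)}{1-\rho_\beta(w)}<\infty,\qquad v\in V,\ w\in\Sigma .
$$
Fix $v_0\in\Sigma$, choose numbers $c_v>0$ with $\sum_vc_v\xi_v\le\xi_{v_0}$, and set
$$
J=\Big\{w\in\Sigma:\ \sum_vc_vg(v,w)\le g(v_0,w)\Big\}.
$$
For $w\in J$ we have $f_\beta(v_0,w)>0$ and $f_\beta(v,w)\le c_v^{-1}f_\beta(v_0,w)$. Hence b) holds if $J$ is infinite.

Assume that $J$ is finite. Let $F$ consist of $v_0$, the elements of $J$, and the vertices in $\Sigma$ which receive an edge from $J$. This is a finite subset of $\Sigma$. Put
$$
p=\sum_{w\in F}g(\cdot,w)\xi_w,\qquad \eta=\min\{\xi,p\},\qquad k=\eta-M\eta .
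$$
Since $Mp\le p$ and $M^np\to0$ pointwise, we have $k\ge0$ and $\eta=\sum_{n\ge0}M^nk$. Now $\eta=\xi$ on $F$ and $\eta=\xi=0$ outside $\Sigma$. It follows that $k$ is supported in $\Sigma\setminus J$, and $k\ne0$ because $\eta_{v_0}>0$. Therefore
$$
\xi_{v_0}=\sum_{w\in\Sigma\setminus J}g(v_0,w)k_w<\sum_{w\in\Sigma\setminus J}\sum_vc_vg(v,w)k_w=\sum_vc_v\eta_v\le\xi_{v_0},
$$
a contradiction.
\end{proof}

\subsection{KMS weights when there is a full projection}

Let $F\subseteq V$ be finite and let $H=H_0$ be the set of vertices reached from $F$. Let $H_{k+1}$ consist of $H_k$ and the vertices outside $V_\infty$ all of whose edges end in $H_k$. The projection $\sum_{v\in F}P_v$ is full if and only if $\bigcup_kH_k=V$, \cite{BHRS}. We say then that $F$ \emph{generates} $G$. A projection in the closure of an increasing union of ideals lies in one of them. So $C^*(G)$ contains a full projection if and only if some finite set generates $G$.

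\begin{thm}\label{formula}
Assume that the finite set $F$ generates $G$, let $H$ be as above, and set
$$
b=\inf\{\beta\in\R:\ W_\beta\cap H \text{ is infinite or meets } V_\infty\}\in[-\infty,\infty].
$$
Then $B(G)=Z\cup\{\beta\in\R:\beta\ge b\}$, where
$$
Z=\{\beta<b:\ \rho_\beta(w)=1\text{ for some } w\in W_\beta\}.
$$
Moreover, $Z\subseteq\mathcal P$, the set $Z\cap(-\infty,b']$ is finite for all $b'<b$, and either $b=-\infty$ or $b\ge0$.
\end{thm}

\begin{proof}
By induction on $k$, a vertex in $H_k$ reaches only finitely many vertices outside $H$. Furthermore, $H$ contains $V_\infty$ and all loops. We claim that there are constants $C_v(\beta)$, locally bounded in $\beta$, such that
\begin{equation}\label{harnack}
\xi_v\le C_v(\beta)\sum_{w\in F}\xi_w
\end{equation}
for all $\xi\ge0$ which satisfy $M\xi\le\xi$, with equality outside $H$. Indeed, a path of length $l$ from $w\in F$ to $v\in H$ gives $\xi_v\le e^{l\beta}\xi_w$, and the equation at $v$ carries the estimate from $H_k$ to a vertex $v\in H_{k+1}$.

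Let $\beta>b$. If $W_\beta$ meets $V_\infty$, condition a) of Theorem \ref{criterion} holds. Otherwise $W_\beta\cap H$ is infinite, and there is a $v_0\in F$ which maximizes $f_\beta(\cdot,w)$ over $F$ for infinitely many $w\in W_\beta\cap H$. Since \eqref{harnack} applies to these vectors $f_\beta(\cdot,w)$, condition b) holds. Thus $(b,\infty)\subseteq B(G)$. By \eqref{harnack} every non-zero $\xi\in K_\beta(G)$ can be normalized so that $\sum_{w\in F}\xi_w=1$, and the normalized pairs $(\beta,\xi)$ with $|\beta|\le n$ form a compact set. So $B(G)$ is closed, and it contains $b$ when $b$ is finite.

Let $\beta<b$. Then $W_\beta\cap H$ is finite and $W_\beta\cap V_\infty=\emptyset$. In particular b) fails, and $\beta\in B(G)$ if and only if $\beta\in Z$. Assume that $w\in W_\beta$ and $\rho_\beta(w)=1$. Then $w$ lies on a loop, so $w\in H$. The vector $f_\beta(\cdot,w)\in K_\beta(G)$ is strictly positive on the strongly connected component of $w$. By Lemma \ref{sweep} this component is contained in $W_\beta\cap H$, so it is a finite irreducible graph. The restriction of $f_\beta(\cdot,w)$ to it is a positive eigenvector with eigenvalue $e^\beta$. Hence $\beta\in\mathcal P$ by the Perron--Frobenius theorem. If $\beta\le b'<b$, then $w$ belongs to the finite set $W_{b'}\cap H$. For each $w$ the equation $\rho_\beta(w)=1$ has at most one solution $\beta$, and so $Z\cap(-\infty,b']$ is finite.

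Finally, let $\beta<0$ and $w\in W_\beta$. Then no loop passes through $w$, and each vertex has only finitely many paths to $w$. Thus $w\in W_{\beta'}$ for all $\beta'\in\R$. This shows that $b<0$ implies $b=-\infty$.
\end{proof}

\begin{remark}
When $G$ is cofinal, row-finite and without sinks, any vertex generates $G$. If there are no loops, then $W_\beta=V$ for all $\beta$ and $b=-\infty$. Otherwise we can take $H$ to be the set of vertices on loops, and $W_\beta\cap H$ is $H$ for $\beta\ge\beta_0$ and empty for $\beta<\beta_0$, cf. \cite{V}, \cite{Th2}. So $b=\infty$ and $Z=\{\beta_0\}$ when $H$ is finite, while $b=\beta_0$ and $Z=\emptyset$ when $H$ is infinite. These are the three cases of Theorem 1.1 in \cite{Th1}.
\end{remark}

\section{KMS weights on the $C^*$-algebra of a binary graph}

Throughout this section and the next we use the homeomorphism
$$
\theta:\R\to(0,1),\qquad \theta(\beta)=\frac{e^{-\beta}}{1+e^{-\beta}} .
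$$

\subsection{The graph of a sequence of matrix functions}

Let $U_1,U_2,\dots$ be disjoint non-empty finite sets, and let $M_n(\beta)$ be a $U_n\times U_{n+1}$ matrix for each $n$. We assume that each entry is either identically zero or a continuous function $\R\to(0,\infty)$, and that there are no zero rows. Zero columns are allowed. Consider the cone bundle
$$
\mathcal L(M)=\left\{(\beta,(x^n)_n):\ x^n\in[0,\infty)^{U_n},\ x^n=M_n(\beta)x^{n+1}\text{ for all } n\right\}.
$$

\begin{lemma}\label{matrices}
There is a binary graph $G$ and an isomorphism $\mathcal L(M)\to K(G)$ which takes strictly positive vectors to strictly positive vectors. The vertex set of $G$ contains $\bigcup_nU_n$, every vertex reaches this union, and $v\in U_n$ reaches $w\in U_{n+1}$ when $M_n(\beta)_{vw}\ne0$.
\end{lemma}

\begin{proof}
Put $t=e^{-\beta}$. On $[-n,n]$ a non-zero entry of $M_n$ agrees with $h\circ\theta$ for a strictly positive $h\in C[0,1]$. By Bernstein's theorem it can be approximated uniformly on $[-n,n]$, for all large $N$, by
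$$
\sum_{k=0}^Nc_k\theta^k(1-\theta)^{N-k}=(1+t)^{-N}\sum_{k=0}^Nc_kt^k
$$
with positive rational $c_k$. Use the same $N$ for all entries and clear denominators. This gives a matrix $M_n'(\beta)=q_n(t)^{-1}Q_n(t)$ with the same zero entries as $M_n$, where $q_n\neq 0$ and the entries of $Q_n$ are polynomials with non-negative integer coefficients, such that entrywise
\begin{equation}\label{close}
e^{-2^{-n}}M_n(\beta)\le M_n'(\beta)\le e^{2^{-n}}M_n(\beta),\qquad|\beta|\le n .
\end{equation}

We show first that $\mathcal L(M)\cong\mathcal L(M')$. For $(\beta,x)\in\mathcal L(M)$ and $m\ge n$ set $a^n_m=M_n'(\beta)\cdots M_{m-1}'(\beta)x^m$. When also $m\ge|\beta|$, it follows from \eqref{close} that $e^{-2^{-m}}a^n_m\le a^n_{m+1}\le e^{2^{-m}}a^n_m$. Hence $\Phi(x)^n=\lim_ma^n_m$ exists, and
\begin{equation}\label{sandwich}
e^{-2^{1-m}}a^n_m\le\Phi(x)^n\le e^{2^{1-m}}a^n_m,\qquad m\ge\max\{n,|\beta|\}.
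\end{equation}
Since $a^n_m$ is continuous in $(\beta,x)$, the convergence is locally uniform. So $\Phi$ is a morphism $\mathcal L(M)\to\mathcal L(M')$, and it preserves strict positivity. Define $\Psi:\mathcal L(M')\to\mathcal L(M)$ in the same way. By \eqref{sandwich} with $n=m$, the vector $M_n(\beta)\cdots M_{m-1}(\beta)\Phi(x)^m$ lies between $e^{-2^{1-m}}x^n$ and $e^{2^{1-m}}x^n$ for large $m$. Thus $\Psi\Phi$ is the identity, and by symmetry so is $\Phi\Psi$. The substitution $x^n=q_1(t)\cdots q_{n-1}(t)\xi^n$ then identifies $\mathcal L(M')$ with the bundle of non-negative solutions to
\begin{equation}\label{poly}
\xi^n=Q_n(e^{-\beta})\xi^{n+1},\qquad n\ge1 .
\end{equation}

It remains to realize \eqref{poly} by a graph. Write each entry of $Q_n$ as a sum of terms $t^l$, with repetitions, and let $T_n$ be the total number of terms in $Q_n$. By multiplying $Q_n$ and $q_n$ by the same power of $t$ we arrange that all exponents are at least $2T_n$. If row $v$ of $Q_n$ contains $a$ terms, number them $0,\dots,a-1$ and attach a path $v=v_0\to v_1\to\dots\to v_{a-1}$. If column $w$ contains $a'\ge1$ terms, number them likewise and attach a path $w'_{a'-1}\to\dots\to w'_1\to w'_0=w$. For a term $t^l$ which has number $i$ in row $v$ and number $k$ in column $w$, add a path of length $l-i-k\ge2$ from $v_i$ to $w'_k$. All vertices introduced in these steps are new.

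The resulting graph $G$ is binary. The paths from $v\in U_n$ to $w\in U_{n+1}$ correspond to the terms in the entry $(v,w)$ of $Q_n$, and their lengths are the exponents. The equations at the new vertices express the values there as linear combinations of the values on the next set $U_{n+1}$, with non-negative coefficients that are continuous in $\beta$. When these values are eliminated, the remaining equations are \eqref{poly}.
\end{proof}

\subsection{Removing KMS weights}

Let $D$ be a countable dimension group, that is, a directed unperforated ordered abelian group with the Riesz interpolation property. Let $T(D)$ be the cone of positive homomorphisms $D\to\R$, considered as a subset of $[0,\infty)^{D^+}$. A \emph{test} is a function on $\R\times T(D)$ of the form
\begin{equation}\label{test}
\varphi(\beta,\tau)=\sum_{i=1}^lc_i(\beta)\tau(d_i),
\end{equation}
where $d_i\in D^+$ and $c_i:\R\to(0,\infty)$ is continuous. Given tests $\varphi_{j,n}$, $1\le j\le n$, set
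\begin{equation}\label{Y}
Y_{j,n}(\beta,\tau)=\sum_{i=1}^j\sum_{m=n}^\infty\binom{m-n}{j-i}\varphi_{i,m}(\beta,\tau)\ \in[0,\infty].
\end{equation}

\begin{prop}\label{cutting}
There is a binary graph $G$ such that $K(G)$ is isomorphic to
$$
\left\{\big(\beta,\tau,(Y_{j,n}(\beta,\tau))_{j\le n}\big):\ \beta \in \R,\ \tau\in T(D),\ Y_{j,n}(\beta,\tau)<\infty\text{ for all } j\le n\right\}.
$$
If $D$ is simple and the tests are non-zero, then $C^*(G)$ is a primitive AF algebra and the non-zero elements of $K_\beta(G)$ are strictly positive.
\end{prop}

\begin{proof}
By the Effros--Handelman--Shen theorem, \cite{EHS}, $D$ is the inductive limit of a sequence of ordered groups $\mathbb Z^{O_n}$ with $O_n$ finite. We discard the basis elements whose image in $D$ is zero, which does not change the limit. Then $T(D)$ is the set of non-negative solutions to
\begin{equation}\label{base}
x^n=R_nx^{n+1},
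\end{equation}
where $R_n$ is an $O_n\times O_{n+1}$ matrix of non-negative integers without zero rows, and $x^n$ lists the values of $\tau$ on $O_n$. By passing to a subsequence we may assume that the elements $d_i$ used in $\varphi_{1,n},\dots,\varphi_{n,n}$ come from non-negative vectors in $\mathbb Z^{O_{n+1}}$. Then $\varphi_{j,n}$ is a linear combination of the coordinates of $x^{n+1}$, and each coefficient is zero or a strictly positive continuous function of $\beta$.

At level $n$ we add $n$ non-negative variables $y_{1,n},\dots,y_{n,n}$, subject to
\begin{equation}\label{layers}
y_{j,n}=y_{j,n+1}+y_{j-1,n+1}+\varphi_{j,n}(\beta,\tau),\qquad1\le j\le n,
\end{equation}
where $y_{0,n}=0$. Together \eqref{base} and \eqref{layers} define a bundle of the form $\mathcal L(M)$. Let $G$ be the graph given by Lemma \ref{matrices}.

Consider a solution. By summing the equations with first index $j+1$ we get
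$$
\sum_{n=j+1}^\infty y_{j,n+1}\le y_{j+1,j+1}<\infty .
$$
Hence $\lim_ny_{j,n}=0$ for every $j$. By summing the equations with first index $j$ we can now conclude that
$$
y_{j,n}=\sum_{m=n}^\infty\big(y_{j-1,m+1}+\varphi_{j,m}(\beta,\tau)\big).
$$
Since $\sum_{i=0}^{l-1}\binom ik=\binom l{k+1}$, induction on $j$ gives $y_{j,n}=Y_{j,n}(\beta,\tau)$. Conversely, when the numbers \eqref{Y} are finite they satisfy \eqref{layers}, by Pascal's rule. This proves the first statement.

Assume that $D$ is simple and that the tests are non-zero. A non-zero solution has $\tau\ne0$. Then $\tau$ is strictly positive on $D^+\setminus\{0\}$, and all coordinates of the solution are strictly positive. Every vertex of $G$ reaches $\bigcup_nO_n$. If $v,w\in\bigcup_nO_n$, simplicity gives an $N$ such that $v\le Nw$ in some $\mathbb Z^{O_m}$, and then $v$ and $w$ reach a common element of $O_m$. So any two vertices of $G$ reach a common vertex. As $G$ has no loops and no sinks, $C^*(G)$ is AF by Theorem 2.4 in \cite{KPR} and primitive by Proposition 6.1 in \cite{BPRS}.
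\end{proof}

\section{The possible structures of KMS weights for the gauge action}

\subsection{The extremal KMS weights}

For a graph $G$ and a vertex $v$, let $\mathcal E_v(G)$ be the set of pairs $(\beta,\xi)\in K(G)$ such that $\xi_v=1$ and $\xi$ spans an extreme ray of $K_\beta(G)$. This is a Polish space. To see it, fix $w\in V$ and $k\ge1$, and consider the pairs where $\xi$ is the midpoint of two elements of $K_\beta(G)$ that equal $1$ at $v$ and differ by at least $1/k$ at $w$. They form a closed set, since the two elements are bounded by $2\xi$. Hence $\mathcal E_v(G)$ is a $G_\delta$ subset of $K(G)$. The next theorem shows that there is no other restriction.

\begin{thm}\label{polish}
Let $X$ be a Polish space, possibly empty, and let $\pi:X\to\R$ be continuous. There is a binary graph $G$ with the following properties.
\begin{enumerate}
\item[1)] $C^*(G)$ is a primitive AF algebra, and $\psi(P_v)>0$ for every KMS weight $\psi$ for the gauge action and every vertex $v$.
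\item[2)] For every vertex $v$ there is a homeomorphism from $X$ onto $\mathcal E_v(G)$ of the form $x\mapsto(\pi(x),\xi^x)$.
\item[3)] $B(G)=\pi(X)$, and the $\beta$-KMS weights form a single ray if and only if $\pi^{-1}(\beta)$ is a single point.
\end{enumerate}
\end{thm}

\begin{proof}
We consider $X$ as a subspace of the Hilbert cube $\Omega$. The set $\Gamma=\{(\pi(x),x):x\in X\}$ is homeomorphic to $X$, and it is therefore a $G_\delta$ subset of $\R\times\Omega$; see Theorems 3.11 and 4.14 in \cite{Ke}. Write its complement as a union of closed sets $F_1,F_2,\dots$, and put
$$
g_{j,n}(z)=\max\{0,\,1-n\operatorname{dist}(z,F_j)\},\qquad z\in\R\times\Omega,
$$
with $g_{j,n}=0$ if $F_j$ is empty.

Let $D$ be a countable dense rational subspace of $C(\Omega,\R)$ containing $1$, and let $D^+$ consist of $0$ and the strictly positive functions in $D$. This is a simple dimension group, and $T(D)$ is the cone of finite Borel measures on $\Omega$ with the weak$^*$ topology. There are non-zero tests such that
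\begin{equation}\label{approx}
g_{j,n}(\beta,x)\le\varphi_{j,n}(\beta,\delta_x)\le g_{j,n}(\beta,x)+2^{-n},\qquad|\beta|\le n,\ x\in\Omega .
\end{equation}
To find them, take finitely many continuous functions $\chi_i\ge0$ which sum to $1$ on $[-n,n]$ and are supported in small intervals around points $\beta_i$. In \eqref{test} let $d_i\in D^+$ be close to $g_{j,n}(\beta_i,\cdot)+2^{-n-1}$, and let $c_i=\chi_i+\epsilon$ for a small $\epsilon>0$. Let $G$ be the graph from Proposition \ref{cutting}. It satisfies 1).

Write $y_{j,n}(\beta,x)=Y_{j,n}(\beta,\delta_x)$. If $(\beta,x)\in F_j$, then $\varphi_{j,m}(\beta,\delta_x)\ge1$ for all large $m$, and hence $y_{j,j}(\beta,x)=\infty$. On the other hand, a point of $\Gamma$ has a bounded neighbourhood at positive distance from $F_1\cup\dots\cup F_j$. By \eqref{approx} we have $\varphi_{i,m}(\beta,\delta_x)\le2^{-m}$ throughout this neighbourhood, for $i\le j$ and all large $m$. So the series \eqref{Y} converges uniformly there. It follows that all the functions $y_{j,n}$ are finite and continuous on $\Gamma$.

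By monotone convergence, $Y_{j,n}(\beta,\mu)=\int_\Omega y_{j,n}(\beta,x)\,d\mu(x)$. Thus $K_\beta(G)$ is identified with the cone of finite measures $\mu$ on $\Omega$ for which all these integrals are finite. Such a measure is concentrated on $\pi^{-1}(\beta)$, and every Dirac measure at a point of $\pi^{-1}(\beta)$ belongs to the cone. This proves 3).

A measure dominated by an element of the cone is again in the cone. Therefore the extreme rays are spanned by these Dirac measures. The map
$$
x\mapsto\big(\pi(x),\delta_x,(y_{j,n}(\pi(x),x))_{j\le n}\big)
$$
is then a homeomorphism from $X$ onto the set of extremal elements of total mass $1$. The total mass and the coordinate $\xi_v$ are both continuous, linear on the fibres, and strictly positive on non-zero vectors. So the passage from one normalization to the other is a homeomorphism, and 2) follows.
\end{proof}

\subsection{The inverse temperatures}

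\begin{proof}[Proof of Theorem \ref{main}]
1): For any graph, the pairs $(\beta,\xi)\in K(G)$ with $\xi\ne0$ form an open subset of a Polish space. Its image under the projection to $\R$ is $B(G)$, which is therefore analytic. The converse follows from Theorem \ref{polish}.

2): The necessity is contained in Theorem \ref{formula}. For the converse, let $a_1,a_2,\dots$ be non-negative integers. Let $G_a$ be the graph with vertices $v_1,v_2,\dots$, one edge from $v_n$ to $v_{n+1}$, and $a_n$ edges from $v_n$ to $v_1$. It is generated by $v_1$. The equations defining $K_\beta(G_a)$ are equivalent to
$$
\xi_{v_{n+1}}=e^{n\beta}\Big(1-\sum_{k=1}^na_ke^{-k\beta}\Big)\xi_{v_1},\qquad n\ge1,
$$
and hence $B(G_a)=\{\beta:\sum_na_ne^{-n\beta}\le1\}$. This is $\R$ when $a=0$, and it is empty when $a_n=n!$. For $0\le b<\infty$ the greedy algorithm gives a sequence with $\sum_na_ne^{-nb}=1$, and then $B(G_a)=[b,\infty)$.

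For $z\in\mathcal P$ let $G_z$ be a finite irreducible graph with spectral radius $e^z$, so that $B(G_z)=\{z\}$. When $Z$ is finite we take the disjoint union of a suitable $G_a$ and the graphs $G_z$, $z\in Z$. When $Z$ is infinite it is a sequence $z_1<z_2<\cdots$ with limit $b$. Let then $G$ be the disjoint union of the graphs $G_{z_n}$, with one edge added from $G_{z_n}$ to $G_{z_{n+1}}$ for each $n$. It is generated by any vertex of $G_{z_1}$. The paths ending in $G_{z_n}$ stay in $G_{z_1},\dots,G_{z_n}$, of which the last has the strictly largest spectral radius. By Perron--Frobenius theory a vertex $w$ of $G_{z_n}$ therefore lies in $W_\beta$ exactly when $\beta\ge z_n$, and $\rho_\beta(w)=1$ exactly when $\beta=z_n$. Theorem \ref{formula} gives $B(G)=Z\cup[b,\infty)$.
\end{proof}

\begin{remark}\label{flows}
The set of $\beta$ for which a flow $\sigma$ on a separable $C^*$-algebra $\mathfrak A$ has a $\beta$-KMS weight is always analytic. By a theorem of Vigand Pedersen, see \cite{Th5}, such a weight exists if and only if $\mathfrak A\rtimes_\sigma\R$ has a non-zero densely defined lower semi-continuous trace $\tau$ with $\tau\circ\hat\sigma_t=e^{\beta t}\tau$ for all $t$, for the appropriate sign convention in the dual action. The lower semi-continuous traces form a compact metrizable space by Theorem 3.7 in \cite{ERS}. In that topology the scaling condition defines a closed set of pairs $(\beta,\tau)$, and $\tau\mapsto\tau(a)$ is lower semi-continuous for $a\ge0$. If $h$ is strictly positive, $\tau$ is non-zero and densely defined exactly when $\tau(h)>0$ and $\tau((h-1/n)_+)<\infty$ for all $n$. So the set in question is the projection of a Borel set. This remark is not used in the proofs.
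\end{remark}

\subsection{The bundles of KMS weights}

A cone bundle $\mathcal C$ is \emph{proper} when its fibres are lattice cones and it has a \emph{unit}. By this we mean a continuous function $u:\mathcal C\to[0,\infty)$, linear on the fibres, such that $\{(\beta,x)\in\mathcal C:|\beta|\le n,\ u(\beta,x)\le1\}$ is compact for all $n$. A unit is strictly positive on non-zero vectors. The set $S=\{u=1\}$ is then a proper simplex bundle in the sense of \cite{ET}. In particular, its projection to $\R$ is a closed map and its fibres $S_\beta$ are Choquet simplices, possibly empty.

Let $\mathcal A(\mathcal C)$ be the space of continuous functions $f:\mathcal C\to\R$ that are linear on the fibres and bounded on $S$. We give it the pointwise order and the supremum norm over $S$. Each coordinate function lies in $\mathcal A(\mathcal C)$ after multiplication by a suitable strictly positive continuous function of $\beta$. We fix such multiples and call them the \emph{rescaled coordinates}. The next lemma is a version, for the pointwise order, of interpolation results in \cite{BEK} and \cite{ET}.

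\begin{lemma}\label{riesz}
When $\mathcal C$ is proper, $\mathcal A(\mathcal C)$ has the Riesz interpolation property.
\end{lemma}

\begin{proof}
Consider two non-empty finite families with $f_i\le g_j$ for all $i,j$, and let $\epsilon>0$. Fix $\beta$. The continuous affine functions on the simplex $S_\beta$ have the interpolation property, and the span of $u$ and the rescaled coordinates is dense among them, \cite{Al}. So there is an $h_\beta\in\mathcal A(\mathcal C)$ with $f_i-\epsilon<h_\beta<g_j+\epsilon$ on $S_\beta$. As the projection $S\to\R$ is closed, the same inequalities hold over a neighbourhood of $\beta$. A locally finite partition of unity on $\R$ now gives an $h\in\mathcal A(\mathcal C)$ such that $f_i-\epsilon u\le h\le g_j+\epsilon u$ everywhere.

Let $h_1$ be such a function for $\epsilon=1/2$. Given $h_n$, adjoin $h_n-2^{-n}u$ to the $f_i$ and $h_n+2^{-n}u$ to the $g_j$, and let $h_{n+1}$ be such a function for these families and $\epsilon=2^{-n-1}$. The sequence $(h_n)$ converges in norm, and its limit interpolates.
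\end{proof}

\begin{thm}\label{bundles}
Let $\mathcal C$ be a cone bundle. The following are equivalent.
\begin{enumerate}
\item[1)] $\mathcal C\cong K(G)$ for a countable graph $G$.
\item[2)] $\mathcal C\cong K(G)$ for a binary graph $G$.
\item[3)] $\mathcal C$ is isomorphic to the projective limit of a sequence $\mathcal C^1\leftarrow\mathcal C^2\leftarrow\cdots$ of proper cone bundles and morphisms.
\end{enumerate}
\end{thm}

\begin{proof}
2) $\Rightarrow$ 1) is trivial.

1) $\Rightarrow$ 3): Write $V$ as an increasing union of finite sets $F_k$. Let $G_k$ be the graph formed by the vertices reached from $F_k$ and all the edges they emit. Then $K(G)$ is the projective limit of the bundles $K(G_k)$ under restriction. Their fibres are lattice cones, and $\sum_{v\in F_k}\xi_v$ is a unit for $K(G_k)$ by \eqref{harnack}.

3) $\Rightarrow$ 2): Let $u_k$ be a unit for $\mathcal C^k$. By adding to each unit the pull-back of the preceding one, we arrange that pull-back maps $\mathcal A(\mathcal C^k)$ into $\mathcal A(\mathcal C^{k+1})$. Put $S^k=\{u_k=1\}$. Choose successively countable rational subspaces $D_k\subseteq\mathcal A(\mathcal C^k)$ such that $D_k$ contains $u_k$, the rescaled coordinates and the pull-back of $D_{k-1}$, is invariant under multiplication by $\theta$, and has the interpolation property for the pointwise order. This is possible by Lemma \ref{riesz}, since we can adjoin interpolating functions in countably many steps. The inductive limit $D$ of the ordered groups $D_k$ is a countable dimension group.

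For $k\le n$ put $N=2^n$ and define the test
$$
\varphi_{k,n}(\beta,\tau)=\sum_{i=0}^N\binom Ni\theta(\beta)^i(1-\theta(\beta))^{N-i}\ \tau\big((\theta-i/N)^2u_k\big).
$$
Write $\theta_0$ for the number $\theta(\beta)$. The formulas for the mean and the variance of the binomial distribution show that
$$
\varphi_{k,n}(\beta,\tau)=\Delta_k(\beta,\tau)+2^{-n}\theta_0(1-\theta_0)\tau(u_k),
$$
where
$$
\Delta_k(\beta,\tau)=\tau(\theta^2u_k)-2\theta_0\tau(\theta u_k)+\theta_0^2\tau(u_k).
$$
We have $\Delta_k\ge0$, for rational $\theta_0$ by positivity of $\tau$ and in general by continuity. Hence the sums \eqref{Y} are all finite if and only if $\Delta_k(\beta,\tau)=0$ for all $k$. In that case $Y_{j,n}$ is $\theta_0(1-\theta_0)$ times a fixed linear combination of $\tau(u_1),\dots,\tau(u_j)$, which is continuous in $(\beta,\tau)$. Proposition \ref{cutting} therefore gives a binary graph $G$ with
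$$
K(G)\cong\mathcal C':=\{(\beta,\tau)\in\R\times T(D):\ \Delta_k(\beta,\tau)=0\text{ for all } k\}.
$$

Evaluation defines a morphism $\varprojlim\mathcal C^k\to\mathcal C'$. It is a homeomorphism onto its image because $D_k$ contains the rescaled coordinates. To see that it is surjective, let $(\beta,\tau)\in\mathcal C'$ and fix $k$. The functional induced by $\tau$ on $D_k$ extends by continuity to a positive linear functional $\tau_k$ on the closure $\overline{D_k}$, and $\tau_k((\theta-\theta_0)^2u_k)=0$. Let $f\in\overline{D_k}$, and let $a\in\R$ satisfy $f<a$ on $S^k_\beta$. The set $\{f\ge a\}\cap S^k$ projects to a closed subset of $\R$ which does not contain $\beta$. As $f$ is bounded on $S^k$, it follows that
$$
f\le au_k+c(\theta-\theta_0)^2u_k
$$
for some $c>0$. Hence $\tau_k(f)\le a\tau_k(u_k)$.

If $\tau_k(u_k)=0$, then $\tau_k$ is evaluation at $0\in\mathcal C^k_\beta$. Otherwise $S^k_\beta$ is not empty, since we could else take $f=0$ and $a=-1$. By the Hahn--Banach theorem the inequality then places $\tau_k(u_k)^{-1}\tau_k$ in the weak$^*$ compact convex set of evaluations at points of $S^k_\beta$. In both cases $\tau_k$ is evaluation at a point $x^k\in\mathcal C^k_\beta$. This point is unique, so the points $x^k$ are compatible. They define an element of the projective limit which is mapped to $(\beta,\tau)$.
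\end{proof}

For traces that are not required to be densely defined, the cones arising from AF algebras have been characterized by Moodie and Robert, \cite{MR}.

\section{Examples}

The first example isolates the mechanism behind Proposition \ref{cutting}, and the second lists some special cases of Theorem \ref{polish}. The third concerns the sharpness of Theorem \ref{bundles}.

\begin{example}
Let $G$ have the vertices $(j,n)$, $j,n\ge1$, with an edge from $(j,n)$ to $(j,n+1)$ and one from $(j+1,n)$ to $(j,n+1)$. This graph is binary and $C^*(G)$ is primitive. For $\xi\in K_\beta(G)$ the numbers $y_{j,n}=e^{-n\beta}\xi_{(j,n)}$ satisfy $y_{j,n}=y_{j,n+1}+y_{j-1,n+1}$, where $y_{0,n}=0$. The equations for $j=1$ say that $y_{1,n}$ is constant in $n$, and those for $j=2$ imply that it is summable. So it vanishes, and by induction $\xi=0$. Thus $G$ has no loops, and yet $B(G)=\emptyset$.
\end{example}

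\begin{example}
Take $X=\R\setminus\mathbb Q$ in Theorem \ref{polish}, with $\pi$ the inclusion. The resulting graph has a $\beta$-KMS weight exactly when $\beta$ is irrational, and it is then unique up to a scalar. With $X=\mathbb Q$ in the discrete topology the same holds with `rational' in place of `irrational'.

Next let $S\subseteq\R$ be analytic. Let $X$ be the disjoint union of $\R$, on which $\pi$ is the identity, and a Polish space which $\pi$ maps onto $S$. Then $B(G)=\R$, and uniqueness of the $\beta$-KMS weight up to a scalar fails exactly when $\beta\in S$. In particular, the set of inverse temperatures with more than one phase need not be Borel.
\end{example}

\begin{example}
We construct a closed lattice cone $C$ in a countable power of $[0,\infty)$ which is not linearly homeomorphic to $K_\beta(G)$ for any $G$ and $\beta$. The constant bundle $\R\times C$ then has lattice cones as fibres, but it does not satisfy the conditions of Theorem \ref{bundles}.

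Put $C_0=[0,\infty)$. Assume that $C_n$ is a closed convex cone in a countable power of $[0,\infty)$, and let $L_n$ be the rational span of its coordinates. List the quadruples $(f_1,f_2,g_1,g_2)$ in $L_n$ with $f_i\le g_j$ on $C_n$ as $(f_1^m,f_2^m,g_1^m,g_2^m)$, $m\ge1$, in such a way that each occurs infinitely often. Let $C_{n+1}$ consist of the triples $(p,t,y)\in C_n\times[0,\infty)\times\R^{\mathbb N}$ with
\begin{equation}\label{free}
\max_if_i^m(p)-\frac tm\ \le\ y_m\ \le\ \min_jg_j^m(p)+\frac tm,\qquad m\ge1 .
\end{equation}
This is a closed convex cone. As its non-negative coordinates we use those of $p$, together with $t$ and the numbers $y_m-f_1^m(p)+t/m$. Let $C$ be the projective limit of the cones $C_n$, with projections $\pi_n:C\to C_n$.

The projections are surjective, and they have the following lifting property. If $x\in C$ and $p_i\to\pi_n(x)$ in $C_n$, there are $x_i\to x$ in $C$ with $\pi_n(x_i)=p_i$. To get $x_i$, keep the variables $t$ of $x$ at all later stages, and replace, stage by stage, each variable $y_m$ by the nearest number allowed by \eqref{free}.

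\smallskip
\emph{$C$ is a lattice cone.} Let $x_1+x_2=x_1'+x_2'=x$ in $C$. We claim that there is a $2\times2$ matrix over $C$ with row sums $x_1,x_2$ and column sums $x_1',x_2'$. The quadruples of row and column sums form a convex cone in $C^4$, and it is closed because the entries are bounded by the sums. If the claim fails, the Hahn--Banach theorem gives linear combinations $f_i,g_j$ of the coordinates such that $f_i\le g_j$ on $C$ and
$$
f_1(x_1)+f_2(x_2)>g_1(x_1')+g_2(x_2').
$$
By lowering the coefficients of $f_i$ and raising those of $g_j$ slightly, we may assume that the four functions lie in some $L_n$. For infinitely many $m$ we then get from \eqref{free} that
$$
f_1(x_1)+f_2(x_2)\le y_m(x)+\frac{t(x)}m\le g_1(x_1')+g_2(x_2')+\frac{2t(x)}m ,
$$
a contradiction. So $C$ has the Riesz refinement property, and hence also the interpolation property. The common lower bounds in $C$ of two elements thus form a compact upward directed set, and this set has a largest element.

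\smallskip
\emph{A continuous linear function $h:C\to\R$ which vanishes on $\pi_n^{-1}(0)$ factors through $\pi_n$.} Suppose that $k\ge n$, that $\pi_k(x)=\pi_k(x')=p$, and that $h(x)-h(x')>\delta>0$. Write $\pi_{k+1}(x)=(p,t,y)$ and $\pi_{k+1}(x')=(p,t',y')$. We modify $x$ and $x'$ in three steps, none of which changes $p$.

First add a lift of $(0,|t-t'|,0)$ to one of them to arrange that $t=t'$. This does not change the values of $h$. Next replace $y_m$ by $y_m'$ for all $m>N$. The result lies in $C_{k+1}$ and tends to $\pi_{k+1}(x)$ as $N\to\infty$. By the lifting property and the continuity of $h$ we can therefore arrange that $y-y'$ has finite support, while still $h(x)-h(x')>\delta$. Finally, $(0,c,y'-y)\in C_{k+1}$ for large $c$. Add a lift of this element to $x$ and a lift of $(0,c,0)$ to $x'$. Now $\pi_{k+1}(x)=\pi_{k+1}(x')$ and $h(x)-h(x')>\delta$.

If $h$ did not factor through $\pi_n$, we could repeat this for $k=n,n+1,\dots$. We would obtain two sequences in $C$ with the same limit on which the values of $h$ differ by more than $\delta$. This contradicts the continuity of $h$.

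\smallskip
\emph{$C$ does not come from a graph.} Assume that $C$ is identified with $K_\beta(G)$ by a linear homeomorphism. Choose a vertex $v$ such that the function $h(\xi)=\xi_v$ is not zero, and let $H$ be the set of vertices reached by $v$. By continuity at $0$ there are an $n$ and a $g\in L_n$ such that $h\le g$. For $w\in H$ the coordinate $\xi_w$ is dominated by a multiple of $h$. It therefore vanishes on $\pi_n^{-1}(0)$ and factors through $\pi_n$.

Choose $p\in C_n$ such that $h>0$ on $\pi_n^{-1}(p)$, and let $m$ be an index of the quadruple $(0,0,g,g)$. There are $\xi,\xi'\in\pi_n^{-1}(p)$ such that at stage $n+1$ both have $t=0$, while $y_m(\xi)=0$ and $y_m(\xi')=g(p)$. They agree on $H$. Put $\zeta=\xi^H=(\xi')^H$. Since no edge leaves $H$, it follows from Lemma \ref{sweep} that $\zeta$, $\xi-\zeta$ and $\xi'-\zeta$ all lie in $K_\beta(G)$. The non-negative linear functions $y_m+t/m$ and $g-y_m+t/m$ vanish at $\xi$ and $\xi'$, respectively. Hence both vanish at $\zeta$, and by adding them we get $g(\zeta)=0$. But $g(\zeta)\ge\zeta_v=\xi_v>0$, a contradiction.
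\end{example}

\end{document}
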